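\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hmargin=2.3cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\UG}{U_{\mathrm{G}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
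\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The sharp scale for point interactions in the polaron model]{The sharp scale for the emergence of time-dependent point interactions in the polaron model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum particle coupled to acoustic and optic phonons, with quasi-classical parameter $\eps$. The phonons start in a coherent state that creates a resonant potential of range $\sigma$. Carlone, Correggi, Falconi and Olivieri obtained a time-periodic point interaction in the limit, for $\eps^{1/j}\ll\sigma\ll1$ and a model-dependent $j>12$. We prove that their conclusion holds if and only if $\sigma\gg\eps^{2/3}$, for every non-degenerate resonant profile and independently of the acoustic form factor. At $\sigma\asymp\eps^{2/3}$ the limit is a different point interaction, whose parameter has an explicit drift quadratic in time. Below this scale the limit is the free dynamics. The last statement needs an extra spectral condition only when $\sigma\asymp\eps$, and we verify this condition for all profiles with exponentially decaying Fourier transform and for a dense set of compactly supported critical profiles. We also find the optimal rate of convergence, which is $\sigma^{1/2}$.
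\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:main}

In three dimensions a potential of range $\sigma\to0$ leaves a point interaction behind only if it is finely tuned. It must have a zero-energy resonance, up to a relative error of order $\sigma$, and that error determines the scattering length in the limit \cite[Sect.~I.1.2]{AGHH}. If the error depends on time, one is led to the time-dependent point interactions of \cite{SY}, which serve as solvable models of ionization \cite{CDFM}. When the potential is produced by a dynamical field, one has to ask whether such a delicate tuning survives the evolution.

Carlone, Correggi, Falconi and Olivieri \cite{CCFO} gave a positive answer for a polaron with two species of phonons. They work in the quasi-classical regime, in which the commutators of the fields are of order $\eps\ll1$, and they choose a coherent initial state generating a resonant potential of range $\sigma$. Their main theorem says that the particle is asymptotically driven by a point interaction with parameter $\gamma_a+\gamma_b\cos\kappa t$, provided that
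\begin{equation}\label{eq:old}
\eps^{1/(6+8M)}\ll\sigma\ll1 .
\end{equation}
Here $M$ is such that the acoustic form factor obeys $|\lambda_0(k)|\geq c(1+k^2)^{-M}$. Since $\lambda_0\in L^2(\R^3)$, necessarily $M>3/4$, so the exponent in \eqref{eq:old} is always smaller than $1/12$. We are not aware of any later improvement. The general theory of quasi-classical dynamics \cite{CFO} does not cover such singular field configurations.

We show that the exact condition is $\sigma\gg\eps^{2/3}$, and we identify the limit when this condition fails. The threshold is not caused by quantum fluctuations, which turn out to be negligible for every $\sigma$. It is caused by the propagation of sound. The acoustic potential solves a wave equation with speed $\eps$ and zero initial velocity, so after a time $t$ it has undergone a relative deformation of order $(\eps t/\sigma)^2$. This deformation competes with the tolerance $\sigma$ of the resonance exactly when $\eps^2\asymp\sigma^3$.

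The proof does not use the results of \cite{CCFO}. We construct approximate solutions and compare them with the true evolution by unitarity alone, so no a priori bound on the microscopic state is needed. Several ingredients are classical. The removal of the coherent state goes back to \cite{Hepp} (see \cite{GNV} for the partially classical setting). The ultraviolet modes are handled by the Gross transformation \cite{Gross,Nelson,GW}, which was used for the polaron dynamics in \cite{FG}. Inserting a zero-energy solution in a trial state is a standard device for dilute Bose gases (see, \emph{e.g.}, \cite{ESY}), and estimating a potential by writing it as a divergence is an idea exploited systematically in \cite{MV}. A related zero-range limit, for a nonlocal nonlinear equation without fields, is studied in \cite{CFNT}.

\medskip

The microscopic and effective models are introduced in \S\ref{sec:micro} and \S\ref{sec:effective}, and the results are stated in \S\ref{sec:results}. In \S\ref{sec:approx} we construct the approximate solutions for the particle. In \S\ref{sec:fluct} we control the quantum fields and complete the proofs.

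\medskip

We write $\|\cdot\|$ for Hilbert space norms, $\|\cdot\|_p$ for $L^p$ norms, and $\jp{x}=(1+|x|^2)^{1/2}$. The space $\dot H^1(\R^3)\subset L^6(\R^3)$ carries the norm $\|\nabla f\|$, and $\dot H^{-1}$ is its dual. We denote by $\G=(-\Delta)^{-1}$ the convolution with $(4\pi|x|)^{-1}$, and we set $\widehat W(k)=(2\pi)^{-3}\int e^{ik\cdot x}W(x)\dd x$. The initial time is $0$ and $T>0$ is arbitrary; negative times are treated in the same way. Constants $C$ may depend on $T$, on the fixed data of the model and on the initial vector, but never on $\eps$.

\subsection{Microscopic model}
\label{sec:micro}

Let $\mathfrak H=L^2(\R^3)$, let $\mathscr F$ be the symmetric Fock space over $\mathfrak H\oplus\mathfrak H$, and let $\mathscr H=L^2(\R^3)\otimes\mathscr F$. The two copies of $\mathfrak H$ describe acoustic and optic phonons. We use $\eps$-independent operators with $[a(f),a^\dagger(g)]=\langle f,g\rangle$; those of \cite{CCFO} are $\sqrt\eps$ times ours. We write $N$ for the number operator, $\Omega$ for the vacuum, and
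\[
\varphi(f)=a(f)+a^\dagger(f),\qquad D(f)=e^{a^\dagger(f)-a(f)} .
\]
The Hamiltonian of \cite{CCFO} is then
\begin{equation}\label{eq:H}
H_\eps=-\Delta+\Hf+\sqrt\eps\,\varphi(\lambda_x),\qquad \Hf=\mathrm d\Gamma(\varpi),
\end{equation}
where
\[
\varpi(k)=(\eps|k|,\kappa),\qquad \lambda_x(k)=e^{ik\cdot x}\big(\lambda_0(k),|k|^{-1}\big).
\]
Here $\kappa>0$, $\lambda_0\neq0$ almost everywhere, and $\lambda_0,|k|^{-1/2}\lambda_0\in\mathfrak H$.

The operator $H_\eps$ is defined by its quadratic form. Let $\lambda^K_x$ be obtained by restricting the optic component of $\lambda_x$ to $|k|\leq K$, and let $H_\eps^K$ be the corresponding Hamiltonian. Then $H^K_\eps$ is self-adjoint on the domain of $-\Delta+\Hf$, and
\begin{equation}\label{eq:cutoff}
e^{-itH^K_\eps}\xrightarrow[K\to\infty]{\mathrm s}e^{-itH_\eps}.
\end{equation}
This standard fact follows from the commutator bound of \cite{LT}, see \cite[Lemma~2.1 and Thm.~2.2]{GW}. The acoustic coupling is infinitesimally bounded with respect to $\Hf$ and does not affect that argument.

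\subsection{Effective dynamics}
\label{sec:effective}

Fix a radial function $\chi\in C_0^\infty(\R^3;[0,1])$ with $\chi=1$ on $\{|x|\leq1\}$, and put
\begin{equation}\label{eq:G}
G=\frac{\chi}{4\pi|x|},\qquad S=\frac{1-\chi}{4\pi|x|},\qquad F=\Delta S\in C_0^\infty(\R^3),
\end{equation}
so that $-\Delta G=\delta+F$. The point interaction with parameter $\beta\in\R$ is the self-adjoint operator
\[
\mathcal H_\beta(\phi+qG)=-\Delta\phi+qF,\qquad \phi\in H^2(\R^3),\quad q\in\mathbb C,\quad \phi(0)=\beta q .
\]
For locally bounded $\beta(t)$, the family $\mathcal H_{\beta(t)}$ generates a unitary propagator \cite{SY}. We denote by $\U_\beta(t)$ the evolution from time $0$ to time $t$. On the dense set $\mathcal D=C_0^\infty(\R^3\setminus\{0\})$ it is given by
\begin{equation}\label{eq:ansatz}
\U_\beta(t)\psi_0=e^{it\Delta}\psi_0+i\int_0^t q(s)\,e^{i(t-s)\Delta}\delta\dd s ,
\end{equation}
where the \emph{charge} $q$ is the unique continuous solution of
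\begin{equation}\label{eq:charge}
q=A(h-\beta q),\qquad h(t)=(e^{it\Delta}\psi_0)(0),\qquad (Af)(t)=4\sqrt{\pi i}\int_0^t\frac{f(s)}{\sqrt{t-s}}\dd s .
\end{equation}

\subsection{Main results}
\label{sec:results}

The initial state of the fields is built from a profile of the following kind.

\begin{definition}[Resonant and critical profiles]\label{def:res}
A real Schwartz function $W$ on $\R^3$ is \emph{resonant} if the kernel of $-\Delta+W$ in $\dot H^1$ is spanned by a single real function $\psi_*$, and $\int W\psi_*\neq0$. We normalize $\psi_*$ by $\int W\psi_*=-1$. A resonant $W$ is \emph{critical} if $-\Delta+W\geq0$.
\end{definition}

For $W\in C_0^\infty$ this is the notion of resonance used in \cite{CCFO}. With a resonant $W$ we associate the numbers
\begin{equation}\label{eq:mu}
\cc=\int W\psi_*^2=-\|\nabla\psi_*\|^2<0,\qquad \mu=\frac12\int(\Delta W)\,\psi_*^2 ,
\end{equation}
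the wave $W^\tau=\cos(\tau|\nabla|)W$, and the set of its resonant times
\[
\Res=\Res(W)=\big\{\tau\geq0:\ -\Delta+W^\tau\text{ has a nontrivial kernel in }\dot H^1\big\}.
\]
We call $W$ \emph{non-degenerate} if $\mu\neq0$. We shall see that $\Res$ is compact, and that $0$ is an isolated point of $\Res$ when $\mu\neq0$.

Let $\sigma=\sigma_\eps\to0$, and let $\gamma_{a,\eps}\to\gamma_a$ and $\gamma_{b,\eps}\to\gamma_b$ be real. The fields start in the coherent state $\Xi_\eps=D_\eps\Omega$, where
\begin{equation}\label{eq:state}
D_\eps=D\big(\alpha_\eps/\sqrt\eps\big),\qquad
\alpha_\eps(k)=\frac\sigma2\,\widehat W(\sigma k)\left(\frac{1+\sigma\gamma_{a,\eps}/\cc}{\overline{\lambda_0(k)}},\ \frac{\sigma\gamma_{b,\eps}}{\cc}\,|k|\right).
\end{equation}
Our only further assumption on $\lambda_0$ is that $\alpha_\eps\in\mathfrak H\oplus\mathfrak H$, which is needed for the state to exist. It follows from the polynomial lower bound assumed in \cite{CCFO}. For a bounded operator $\B$ on $L^2(\R^3)$ we consider the partial expectation
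\[
\B_\eps(t)=\big\langle\Xi_\eps\big|\,e^{itH_\eps}(\B\otimes1)e^{-itH_\eps}\,\big|\Xi_\eps\big\rangle_{\mathscr F},
\]
and we define the unitary operator of fluctuations
\begin{equation}\label{eq:Z}
Z_\eps(t)=D_\eps^\dagger\,e^{it\Hf}e^{-itH_\eps}D_\eps .
\end{equation}

\begin{thm}[Effective dynamics]\label{thm:main}
Let $W$ be resonant, let $\sigma\to0$, and suppose that $\eps^2/\sigma^3\to\ell\in[0,\infty]$. Define $\U(t)$ as follows.
\begin{enumerate}[(i)]
\item If $\ell<\infty$, let $\U(t)=\U_\beta(t)$ with
\begin{equation}\label{eq:beta}
\beta(t)=\gamma_a+\gamma_b\cos\kappa t+\ell\mu\,t^2 .
\end{equation}
\item If $\ell=\infty$, let $\U(t)=e^{it\Delta}$. In this case suppose that $\eps/\sigma\to v_0\in[0,\infty]$. If $v_0=0$, assume that $\mu\neq0$. If $0<v_0<\infty$, assume that $\Res\cap[0,v_0T]$ has zero $\frac34$-dimensional Hausdorff measure.
\end{enumerate}
Then, for every $\Phi\in\mathscr H$,
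\begin{equation}\label{eq:convZ}
\lim_{\eps\to0}\ \sup_{0\leq t\leq T}\big\|\big(Z_\eps(t)-\U(t)\otimes1\big)\Phi\big\|=0 .
\end{equation}
Moreover, for every bounded $\B$ and every $t\in[0,T]$,
\begin{equation}\label{eq:convB}
\B_\eps(t)\xrightarrow[\eps\to0]{\mathrm s}\U(t)^\dagger\,\B\,\U(t).
\end{equation}
\end{thm}

The limits $\ell$ and $v_0$ always exist along subsequences, so every scale $\sigma\to0$ falls under one of these cases. The following consequence involves no condition on $\Res$.

\begin{corollary}[Sharp threshold]\label{cor:sharp}
Let $W$ be resonant with $\mu\neq0$, let $\sigma\to0$, and put $\beta_0(t)=\gamma_a+\gamma_b\cos\kappa t$. Then $\B_\eps(t)\to\U_{\beta_0}(t)^\dagger\B\,\U_{\beta_0}(t)$ strongly, for all bounded $\B$ and all $t\in[0,T]$, if and only if $\sigma\gg\eps^{2/3}$.
\end{corollary}

For smooth initial data the size of the error can be determined as well.

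\begin{thm}[Optimal rate]\label{thm:rate}
In case (i) of Theorem~\ref{thm:main}, let $d_\eps=|\gamma_{a,\eps}-\gamma_a|+|\gamma_{b,\eps}-\gamma_b|+|\eps^2\sigma^{-3}-\ell|$. For every $\psi_0\in\mathcal D$ there are $c\geq0$ and $C<\infty$ such that, for small $\eps$,
\[
c\,\sigma^{1/2}\leq\sup_{0\leq t\leq T}\big\|e^{-itH_\eps}(\psi_0\otimes\Xi_\eps)-\U_\beta(t)\psi_0\otimes e^{-it\Hf}\Xi_\eps\big\|\leq C\big(\sigma^{1/2}+d_\eps\big).
\]
One can take $c>0$ unless the charge of $\psi_0$ vanishes identically on $[0,T]$.
\end{thm}

Degenerate profiles have a smaller threshold. For small $\tau$, the equation $(-\Delta+W^\tau)u=0$ has a unique bounded solution of the form $u(y)=g(\tau)+(4\pi|y|)^{-1}+o(|y|^{-1})$ at infinity. The function $g$ is smooth and even, and $g(\tau)=\mu\tau^2+O(\tau^4)$; see Lemma~\ref{lem:zero} and \eqref{eq:g}.

\begin{thm}[Degenerate profiles]\label{thm:deg}
Suppose that
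\begin{equation}\label{eq:order}
g(\tau)=\mu_m\tau^{2m}+O(\tau^{2m+2})
\end{equation}
for an integer $m\geq1$. Then Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp} hold with $\eps^2/\sigma^3$, $\mu$, $t^2$ and $\eps^{2/3}$ replaced by $\eps^{2m}/\sigma^{2m+1}$, $\mu_m$, $t^{2m}$ and $\eps^{2m/(2m+1)}$, respectively.
\end{thm}

The hypotheses on the profile are often automatic.

\begin{proposition}[Admissible profiles]\label{pro:profiles}
Let $W$ be resonant.
\begin{enumerate}[(a)]
\item If $W$ is critical, then $\mu>0$.
\item If $|\widehat W(k)|\leq Ce^{-c|k|}$ for some $c>0$, then $\Res$ is finite and \eqref{eq:order} holds for some $m$ with $\mu_m\neq0$.
\item Every critical $W\in C_0^\infty$ is a limit in $C_0^\infty$ of critical profiles for which $\Res$ is countable.
\end{enumerate}
\end{proposition}

For a Gaussian well at its critical coupling, for instance, the classification is unconditional. The limit is $\U_{\beta_0}$ if $\sigma\gg\eps^{2/3}$. It is $\U_\beta$, with a strictly positive drift in \eqref{eq:beta}, if $\sigma/\eps^{2/3}$ has a finite nonzero limit. It is the free evolution whenever $\sigma\ll\eps^{2/3}$.

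\begin{remark}[Initial state]
Formula \eqref{eq:state} is the state of \cite{CCFO}, with its constants made explicit. In the arXiv version of that paper, to which we refer, the acoustic amplitude $c_\eps$ is printed without its leading term $\frac12$. That term is needed for the potential to be resonant, and it is used in the proof given there. The factor $1/\cc$ converts the detuning of the coupling constant into the parameter of $\mathcal H_\beta$.
\end{remark}

\begin{remark}[Field dynamics]
By \eqref{eq:convZ}, the particle and the fields remain asymptotically unentangled, and the fields follow their free evolution $e^{-it\Hf}$. The acoustic field is treated as frozen in \cite{CCFO}. Its slow motion is the origin of both the drift and the threshold.
\end{remark}

\begin{remark}[Cases left open]
We do not determine the limit in two exceptional situations, both of which are excluded for the profiles of Proposition~\ref{pro:profiles}(b). The first is $\sigma\asymp\eps$, when $\Res$ has positive $\frac34$-dimensional measure. Even then, if $\mu\neq0$, Theorem~\ref{thm:main} gives the free dynamics until the wave first returns to resonance. The second is $\sigma=\eps^{1-o(1)}\gg\eps$, when $g$ vanishes to infinite order at $0$. We do not know whether profiles of either kind exist.
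\end{remark}

\section{Approximation of the Effective Dynamics}
\label{sec:approx}

Put $v=\eps/\sigma$. Since $W$ is real, the potential generated by the freely evolving coherent state is
\begin{equation}\label{eq:V}
V_\eps(t,x)=2\Re\int\overline{\lambda_x(k)}\cdot e^{-it\varpi(k)}\alpha_\eps(k)\dd k=\sigma^{-2}Q_\eps(t,x/\sigma),
\end{equation}
where
\begin{equation}\label{eq:Q}
Q_\eps(t)=\Big(1+\frac{\sigma\gamma_{a,\eps}}{\cc}\Big)W^{vt}+\frac{\sigma\gamma_{b,\eps}}{\cc}\cos(\kappa t)\,W .
\end{equation}
Let $\K_\eps(t)=-\Delta+V_\eps(t)$. We call $u$ \emph{admissible} on a compact interval $I$ if $u\in C^1(I;L^2)\cap C(I;H^2)$. For $\psi_0\in\mathcal D$ and $\psi(t)=\U(t)\psi_0$ we define the defect and the error of $u$ by
\begin{equation}\label{eq:error}
\rho[u]=(i\partial_t-\K_\eps(t))u,\qquad \E_I[u]=\sup_I\|u-\psi\|+\int_I\|\rho[u]\|\dd t .
\end{equation}
The goal of this Section is to find admissible functions with small error and with $\eps\|\nabla u\|\to0$. The latter property is all that will be needed to control the quantum fields.

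Theorems~\ref{thm:main} and~\ref{thm:deg} are proved together. We fix $m$ and $\mu_m$ as in \eqref{eq:order}, the choice $m=1$, $\mu_1=\mu$ being always allowed, and we write
\[
\ell_\eps=v^{2m}/\sigma\to\ell,\qquad d_\eps=|\gamma_{a,\eps}-\gamma_a|+|\gamma_{b,\eps}-\gamma_b|+|\ell_\eps-\ell|\quad(\text{if }\ell<\infty).
\]

\subsection{Nearly resonant potentials}

We begin with the regularity of the effective evolution.

\begin{lemma}\label{lem:reg}
Let $\beta$ be smooth and $\psi_0\in\mathcal D$. Then $q\in C^\infty([0,T])$, and $\psi(t)=\U_\beta(t)\psi_0$ can be written as $\psi=\phi+qG$, where $\phi\in C^\infty([0,T];H^2)$ and $\sup_t\|\nabla\phi(t)\|_\infty<\infty$. Moreover,
\begin{equation}\label{eq:limit}
i\partial_t\psi=-\Delta\phi+qF,\qquad \phi(t,0)=\beta(t)q(t).
\end{equation}
\end{lemma}

\begin{proof}
The function $h$ in \eqref{eq:charge} is smooth, and $h^{(j)}(0)=((i\Delta)^j\psi_0)(0)=0$ for all $j$. Consider the functions in $C^n([0,T])$ whose derivatives of order at most $n$ vanish at $0$, with the norm $\sum_{j\leq n}\sup_te^{-Lt}|f^{(j)}(t)|$. On this space $A$ commutes with derivatives and has norm $O(L^{-1/2})$, while multiplication by $\beta$ is bounded uniformly in $L$. For large $L$ the equation \eqref{eq:charge} is therefore solved by a Neumann series. Hence $q$ is smooth and vanishes to infinite order at $0$. Extend $q$ to a smooth, compactly supported function on $[0,\infty)$, and use \eqref{eq:ansatz} to extend $\psi$.

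By \eqref{eq:ansatz} we have $i\partial_t\psi=-\Delta\psi-q\delta$ in the sense of distributions. This is the first identity in \eqref{eq:limit}, and it means that $\phi=\psi-qG$ solves
\begin{equation}\label{eq:phi}
i\partial_t\phi=-\Delta\phi+qF-i\dot qG,\qquad\phi(0)=\psi_0 .
\end{equation}
The source is smooth with values in $L^2$ and is flat at $t=0$. By Duhamel's formula all time derivatives of $\phi$ are bounded in $L^2$, and by \eqref{eq:phi} they are bounded in $H^2\subset L^\infty$. Since $\Delta(\chi|x|/8\pi)-G\in C_0^\infty$, the function $\phi+i\dot q\,\chi|x|/8\pi$ and its Laplacian are bounded. Its gradient is thus bounded, and so is $\nabla\phi$.

Finally, the Laplace transform in time of $\phi-e^{it\Delta}\psi_0$ is
\[
\tilde q(p)\Big(\frac{e^{-\sqrt{-ip}\,|x|}}{4\pi|x|}-G(x)\Big),\qquad p>0 ,
\]
whose value at $x=0$ is $-\sqrt{-ip}\,\tilde q(p)/4\pi$. The symbol of $A$ is $4\pi/\sqrt{-ip}$, so $q=A(h-\phi(\cdot,0))$. The operator $A$ is injective, because $A^2$ is a multiple of integration. Comparison with \eqref{eq:charge} gives the boundary condition.
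\end{proof}

Next we study zero-energy solutions for potentials close to $W$. Let $\mathscr X$ be the Banach space of real continuous functions with $\sup_y\jp{y}^6|Q(y)|<\infty$, and let $C_b$ be the space of real bounded continuous functions. If $Q\in\mathscr X$ and $f\in\dot H^1$ solves $(-\Delta+Q)f=0$, then $Qf\in L^1\cap L^2$, so $f=-\G(Qf)$ is bounded and continuous. Conversely, a bounded solution of $f=-\G(Qf)$ lies in $\dot H^1$.

\begin{lemma}\label{lem:zero}
For $Q$ in a neighborhood of $W$ in $\mathscr X$ there is a unique pair $(u_Q,g_Q)\in C_b\times\R$ with
\begin{equation}\label{eq:zero}
u_Q=g_Q-\G(Qu_Q),\qquad\int Qu_Q=-1 .
\end{equation}
The quantities
\[
g_Q\in\R,\qquad u_Q\in C_b,\qquad z_Q=u_Q-g_Q\in\dot H^1,\qquad r_Q=z_Q-\frac1{4\pi|y|}\in L^2
\]
depend real-analytically on $Q$. We have $(u_W,g_W)=(\psi_*,0)$ and
\begin{equation}\label{eq:gQ}
g_Q=\int(Q-W)\,\psi_*\,u_Q .
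\end{equation}
The operator $-\Delta+Q$ has a nontrivial kernel in $\dot H^1$ if and only if $g_Q=0$.
\end{lemma}

\begin{proof}
On $C_b\times\R$ consider $\mathcal L_Q(u,g)=\big(u+\G(Qu)-g,\,-\int Qu\big)$. For $\|u\|_\infty\leq1$ the functions $\G(Qu)$ are uniformly Lipschitz and $O(\jp{y}^{-1})$. Hence $\mathcal L_Q$ is a compact perturbation of the identity. Suppose that $u+\G(Qu)=g$. Multiply by $W\psi_*$ and integrate, using $\G(W\psi_*)=-\psi_*$ and $\int W\psi_*=-1$. This gives
\begin{equation}\label{eq:pair}
g=\int(Q-W)\psi_*u .
\end{equation}
If $\mathcal L_W(u,g)=0$, then $g=0$ by \eqref{eq:pair}. So $u$ is a multiple of $\psi_*$, and $\int Wu=0$ forces $u=0$. Thus $\mathcal L_Q$ is invertible for $Q$ near $W$, and $(u_Q,g_Q)=\mathcal L_Q^{-1}(0,1)$ is analytic in $Q$. Formula \eqref{eq:gQ} is \eqref{eq:pair}.

The claim on $z_Q$ follows from $Qu_Q\in L^{6/5}\subset\dot H^{-1}$. For $r_Q$ we write
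\[
r_Q(y)=-\frac1{4\pi}\int(Qu_Q)(y')\Big(\frac1{|y-y'|}-\frac1{|y|}\Big)\dd y' .
\]
By scaling, the $L^2_y$ norm of the bracket equals $C|y'|^{1/2}$, so $r_Q$ is the image of $Qu_Q$ under a bounded linear map from $\mathscr X$ to $L^2$.

If $g_Q=0$, then $u_Q$ belongs to the kernel. Conversely, let $f\neq0$ be a real element of the kernel. Then $\mathcal L_Q(f,0)=(0,c)$ for some $c$. Hence $(f,0)=c\,(u_Q,g_Q)$, so that $c\neq0$ and $g_Q=0$.
\end{proof}

The map $\tau\mapsto W^\tau$ is smooth and even, with values in the Schwartz space, and $W^\tau=W+\frac12\tau^2\Delta W+O(\tau^4)$. By \eqref{eq:gQ},
\begin{equation}\label{eq:g}
g(\tau):=g_{W^\tau}=\mu\tau^2+O(\tau^4).
\end{equation}
Near the origin, $\Res$ is the zero set of $g$. In particular $0$ is isolated in $\Res$ if $\mu_m\neq0$.

Suppose now that $v\to0$. Then $Q_\eps(t)\to W$ in $\mathscr X$, uniformly on $[0,T]$, and we can define
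\[
\beta_\eps(t)=\sigma^{-1}g_{Q_\eps(t)},\qquad
G_\eps(t,x)=\sigma^{-1}z_{Q_\eps(t)}(x/\sigma)-S(x)=G(x)+\sigma^{-1}r_{Q_\eps(t)}(x/\sigma).
\]
The next lemma says that $\K_\eps(t)$ acts like $\mathcal H_{\beta_\eps(t)}$ once $G$ is replaced by $G_\eps$.

\begin{lemma}\label{lem:dressed}
Let $v\to0$. For small $\eps$ the following statements hold on $[0,T]$.
\begin{enumerate}[(a)]
\item $\big\|\beta_\eps-\gamma_{a,\eps}-\gamma_{b,\eps}\cos\kappa t-\ell_\eps\mu_mt^{2m}\big\|_{C^1}\leq C(\sigma+v^2+\ell_\eps v^2)$.
\item $G_\eps$ is admissible, $\|G_\eps-G\|+\|\partial_tG_\eps\|\leq C\sigma^{1/2}$, and $\|\nabla G_\eps\|\leq C\sigma^{-1/2}$.
\item If $\phi\in H^2$, $q\in\mathbb C$ and $\phi(0)=\beta_\eps(t)q$, then
\[
\big\|\K_\eps(t)\big(\phi+qG_\eps(t)\big)+\Delta\phi-qF\big\|\leq C\sigma^{1/2}\big(\|\nabla\phi\|_\infty+|q|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $Q=(1+a)W^\tau+bW$, Taylor's formula gives
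\[
g_Q=g(\tau)+a\,\Gamma_1(\tau,a,b)+b\,\Gamma_2(\tau,a,b),
\]
where the $\Gamma_j$ are smooth near the origin and even in $\tau$. By \eqref{eq:gQ}, $\Gamma_j(0,0,0)=\cc$. Insert the values of $\tau,a,b$ given by \eqref{eq:Q}. Then $\Gamma_j=\cc+O(\sigma+v^2)$ and $\sigma^{-1}g(vt)=\ell_\eps(\mu_mt^{2m}+O(v^2))$, both in $C^1([0,T])$. This proves (a).

(b) The potentials $Q_\eps$ and $\partial_tQ_\eps$ are bounded in $\mathscr X$. The estimates follow from Lemma~\ref{lem:zero} by scaling, since $\nabla S\in L^2$. By \eqref{eq:zero},
\begin{equation}\label{eq:DeltaG}
-\Delta G_\eps=F-\sigma^{-3}(Q_\eps u_{Q_\eps})(x/\sigma),
\end{equation}
which is continuous in $t$ with values in $L^2$. So $G_\eps$ is admissible.

(c) We have $G_\eps=\sigma^{-1}u_{Q_\eps}(x/\sigma)-\beta_\eps-S$. Together with \eqref{eq:DeltaG}, this yields $\K_\eps G_\eps=F-V_\eps(\beta_\eps+S)$. Therefore
\[
\K_\eps(\phi+qG_\eps)+\Delta\phi-qF=V_\eps\big(\phi-\phi(0)-qS\big).
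\]
The bracket on the right is bounded by $C|x|(\|\nabla\phi\|_\infty+|q|)$, and $\||x|V_\eps\|=\sigma^{1/2}\||y|Q_\eps\|$.
\end{proof}

\begin{proposition}[Approximation of the point interaction]\label{pro:point}
Let $\ell<\infty$ and $\beta=\gamma_a+\gamma_b\cos\kappa t+\ell\mu_mt^{2m}$. For $\psi_0\in\mathcal D$ and $\psi=\U_\beta\psi_0$ there are admissible functions $u_\eps$ on $[0,T]$ such that, for small $\eps$,
\[
\E_{[0,T]}[u_\eps]\leq C\big(\sigma^{1/2}+v^2+d_\eps\big),\qquad\|\nabla u_\eps\|\leq C\sigma^{-1/2}.
\]
\end{proposition}

\begin{proof}
Here $v^{2m}=\ell_\eps\sigma\to0$, so Lemma~\ref{lem:dressed} applies. It gives $\|\beta_\eps-\beta\|_{C^1}\leq C(\sigma+v^2+d_\eps)$. With $\phi$ and $q$ from Lemma~\ref{lem:reg}, set
\[
\phi_\eps=\phi+(\beta_\eps-\beta)q\chi,\qquad u_\eps=\phi_\eps+qG_\eps .
\]
Then $u_\eps-\psi=(\beta_\eps-\beta)q\chi+q(G_\eps-G)$ is $O(\sigma^{1/2}+v^2+d_\eps)$ in $C^1([0,T];L^2)$. Moreover $\phi_\eps(t,0)=\beta_\eps(t)q(t)$. By Lemma~\ref{lem:dressed}(c) and \eqref{eq:limit},
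\[
\rho[u_\eps]=i\partial_t(u_\eps-\psi)+(\beta_\eps-\beta)q\,\Delta\chi+O_{L^2}(\sigma^{1/2}).
\]
The bound on the gradient follows from Lemma~\ref{lem:dressed}(b).
\end{proof}

\subsection{Dispersing potentials}

To treat $\ell=\infty$ we need bounds on $W^\tau$ that are uniform in $\tau$. A dot on a function of $\tau$ denotes $\partial_\tau$. By Fourier transformation,
\begin{equation}\label{eq:trivial}
\sup_\tau\Big(\|W^\tau\|+\|W^\tau\|_\infty+\|W^\tau\|_{\dot H^{-1}}+\|\dot W^\tau\|_{\dot H^{-1}}+\|\G\dot W^\tau\|\Big)<\infty .
\end{equation}

\begin{lemma}\label{lem:wave}
For $\tau\geq0$ and every $n$ we have $|W^\tau(y)|\leq C_n\jp{|y|-\tau}^{-n}$. As multiplication operators,
\begin{equation}\label{eq:form}
\|W^\tau\|_{\dot H^1\to\dot H^{-1}}+\|\dot W^\tau\|_{\dot H^1\to\dot H^{-1}}\leq C\jp{\tau}^{-1/2}.
\end{equation}
Consequently $\Res$ is compact, and $(-\Delta+W^\tau)^{-1}:\dot H^{-1}\to\dot H^1$ is uniformly bounded on every closed set $J\subset[0,\infty)$ disjoint from $\Res$.
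\end{lemma}

\begin{proof}
By Kirchhoff's formula, $M_\tau=|\nabla|^{-1}\sin(\tau|\nabla|)$ acts as
\[
M_\tau f(y)=\frac1{4\pi\tau}\int_{|z|=\tau}f(y-z)\dd z .
\]
If $|f|\leq\jp{y}^{-n-2}$ with $n\geq1$, then
\begin{equation}\label{eq:kirchhoff}
|M_\tau f(y)|\leq\frac1{2|y|}\int_{||y|-\tau|}^{|y|+\tau}s\jp{s}^{-n-2}\dd s\leq C_n\jp{y}^{-1}\jp{|y|-\tau}^{-n}.
\end{equation}
Since $W^\tau=\partial_\tau M_\tau W$, we have $|W^\tau|\leq\tau^{-1}M_\tau|W|+M_\tau|\nabla W|$. The first term is a spherical mean of $|W|$, and the second is controlled by \eqref{eq:kirchhoff}. This proves the pointwise bound.

Put $E^\tau=\nabla\G W^\tau$, so that $W^\tau=-\operatorname{div}E^\tau$ and $\dot E^\tau=-M_\tau\nabla W$. In polar coordinates one sees that $\int_0^\infty M_sf\dd s=\G f$. Therefore
\[
E^\tau=E^0-\int_0^\tau M_s\nabla W\dd s=\int_\tau^\infty M_s\nabla W\dd s .
\]
We use the first expression for $|y|\geq\tau$ and the second for $|y|\leq\tau$. From $|E^0|\leq C\jp{y}^{-2}$ and \eqref{eq:kirchhoff} we get
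\[
|E^\tau(y)|+|\dot E^\tau(y)|\leq Ce_\tau(|y|),\qquad e_\tau(s)=\jp{s}^{-1}\jp{s-\tau}^{-2}+\jp{s}^{-2}\mathbf 1_{s\geq\tau}.
\]
The Cauchy--Schwarz inequality along rays gives $\int_{|y|=s}|f|^2\leq s\|\nabla f\|^2$ for $f\in C_0^\infty$. Hence
\[
\|e_\tau f\|^2\leq\|\nabla f\|^2\int_0^\infty s\,e_\tau(s)^2\dd s\leq C\jp{\tau}^{-1}\|\nabla f\|^2 .
\]
Now \eqref{eq:form} follows from $\int W^\tau f_1f_2=\int E^\tau\cdot\nabla(f_1f_2)$ and from the same identity for $\dot W^\tau$.

Multiplication by $W^\tau$ is compact from $\dot H^1$ to $\dot H^{-1}$ and is norm continuous in $\tau$. So $-\Delta+W^\tau$ is invertible exactly when $\tau\notin\Res$, the set $\Res$ is closed, and the inverse is continuous off $\Res$. For large $\tau$ the inverse exists and is uniformly bounded, by \eqref{eq:form}.
\end{proof}

In the next three lemmas $\psi(t)=e^{it\Delta}\psi_0$ with $\psi_0\in\mathcal D$. On $[0,T]$ this function is smooth and bounded in the Schwartz space. We first treat times at which the potential is slightly detuned.

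\begin{lemma}\label{lem:detuned}
Let $v\to0$, $\ell=\infty$ and $\mu_m\neq0$. On every compact interval $I\subset(0,T]$ there are admissible $u_\eps$ with $\E_I[u_\eps]\to0$ and $\eps\sup_I\|\nabla u_\eps\|\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dressed}(a), $\beta_\eps/\ell_\eps\to\mu_mt^{2m}$ in $C^1(I)$. Hence $q_\eps=\psi(t,0)/\beta_\eps(t)$ is $O(1/\ell_\eps)$ in $C^1(I)$. For $u_\eps=\psi+q_\eps G_\eps$, Lemma~\ref{lem:dressed}(c) gives
\[
\rho[u_\eps]=i\partial_t(q_\eps G_\eps)-q_\eps F+O_{L^2}(\sigma^{1/2}).
\]
By Lemma~\ref{lem:dressed}(b) we conclude that $\E_I[u_\eps]\leq C(\ell_\eps^{-1}+\sigma^{1/2})$ and $\eps\|\nabla u_\eps\|\leq Cv\sigma^{1/2}$.
\end{proof}

Next come the times at which the potential is far from resonance. Here $v$ may be arbitrarily large.

\begin{lemma}\label{lem:far}
Let $I\subset(0,T]$ be a compact interval. Suppose that, for small $\eps$, the set $vI$ lies in a fixed closed set $J$ disjoint from $\Res$. Then there are admissible $u_\eps$ on $I$ with $\E_I[u_\eps]\leq C(\sigma^{1/2}+\eps^{1/2})$ and $\|\nabla u_\eps\|\leq C$.
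\end{lemma}

\begin{proof}
For $\tau\notin\Res$ let $w^\tau=-(-\Delta+W^\tau)^{-1}W^\tau\in\dot H^1$, so that $(-\Delta+W^\tau)(1+w^\tau)=0$. This function is $C^1$ in $\tau$, with
\[
\dot w^\tau=-(-\Delta+W^\tau)^{-1}\big(\dot W^\tau+\dot W^\tau w^\tau\big).
\]
By \eqref{eq:trivial} and Lemma~\ref{lem:wave}, both $w^\tau$ and $\dot w^\tau$ are bounded in $\dot H^1$ for $\tau\in J$. Differentiating $w^\tau=-\G W^\tau-\G(W^\tau w^\tau)$ and using \eqref{eq:form}, we obtain the sharper information
\begin{equation}\label{eq:wdot}
\|\dot w^\tau+\G\dot W^\tau\|_6\leq C\|\dot W^\tau w^\tau+W^\tau\dot w^\tau\|_{\dot H^{-1}}\leq C\jp{\tau}^{-1/2}.
\end{equation}

Set $u_\eps(t,x)=\psi(t,x)\big(1+w^{vt}(x/\sigma)\big)$. It is admissible, since $\Delta w^\tau=W^\tau(1+w^\tau)$ is continuous with values in $L^2$. The dilation $f\mapsto f(\cdot/\sigma)$ multiplies the $\dot H^1$ and $L^6$ norms by $\sigma^{1/2}$. H\"older's inequality therefore gives $\|u_\eps-\psi\|+\|\nabla(u_\eps-\psi)\|\leq C\sigma^{1/2}$. With $\tau=vt$, a direct computation yields
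\[
\rho[u_\eps]=iv\,\psi\,\dot w^\tau(x/\sigma)+2\sigma^{-1}\nabla\psi\cdot(\nabla w^\tau)(x/\sigma)-\sigma^{-2}\psi\,\big[(Q_\eps-W^\tau)(1+w^\tau)\big](x/\sigma).
\]
The second term has norm at most $C\sigma^{1/2}$. So does the third, because $Q_\eps-W^\tau$ is $O(\sigma)$ in $L^2\cap L^3$ and $w^\tau$ is bounded in $L^6$. By \eqref{eq:trivial} and \eqref{eq:wdot}, the norm of the first term is at most
\[
Cv\big(\sigma^{3/2}\|\psi\|_\infty+\sigma^{1/2}\jp{vt}^{-1/2}\|\psi\|_3\big)\leq C\big(\eps\sigma^{1/2}+(\eps/t)^{1/2}\big).\qedhere
\]
\end{proof}

A short time interval can be crossed without any spectral information.

\begin{lemma}\label{lem:short}
Let $I\subset[0,T]$ be a compact interval of length $0<|I|\leq1$. There is an admissible $u$ on $I$, independent of $\eps$, with $\limsup_{\eps\to0}\E_I[u]\leq C|I|^{3/4}$. The constant $C$ does not depend on $I$.
\end{lemma}

\begin{proof}
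Let $R=|I|^{1/2}$, $\chi_R=\chi(\cdot/R)$ and $u=(1-\chi_R)\psi$. Then
\[
\|u-\psi\|\leq CR^{3/2},\qquad\rho[u]=-[\Delta,\chi_R]\psi-V_\eps u,\qquad\|[\Delta,\chi_R]\psi\|\leq CR^{-1/2}.
\]
Suppose that $2\eps T\leq R$. On the support of $u$ we have $|x|/\sigma-vt\geq R/2\sigma$, and hence $|V_\eps|\leq C\sigma^{-2}(\sigma/R)^3\to0$ by Lemma~\ref{lem:wave}. Therefore $\limsup\E_I[u]\leq C(R^{3/2}+|I|R^{-1/2})$, which is the claim.
\end{proof}

\begin{proposition}[Approximation of the free dynamics]\label{pro:free}
Assume the hypotheses of case (ii) of Theorem~\ref{thm:main} or~\ref{thm:deg}, and let $\psi_0\in\mathcal D$. For each $\eta\in(0,1)$ there are finitely many consecutive compact intervals $I_j$ with union $[0,T]$, independent of $\eps$, and admissible functions $u_{\eps,j}$ on $I_j$, such that
\[
\limsup_{\eps\to0}\sum_j\E_{I_j}[u_{\eps,j}]\leq C\eta,\qquad\eps\sup_{I_j}\|\nabla u_{\eps,j}\|\to0 .
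\]
The constant $C$ does not depend on $\eta$.
\end{proposition}

\begin{proof}
Let $\Sigma=[0,T]\cap v_0^{-1}\Res$ if $0<v_0<\infty$, and let $\Sigma=\{0\}$ otherwise. This set is compact, contains $0$, and has zero $\frac34$-dimensional measure. Cover it by finitely many relatively open intervals of $[0,T]$ with $\sum|I|^{3/4}\leq\eta$. Merging intervals whose closures meet does not increase the sum, so we may assume that the closures are disjoint. On these closures we use Lemma~\ref{lem:short}.

The remaining compact intervals lie in $(0,T]\setminus\Sigma$. On them we use Lemma~\ref{lem:detuned} if $v_0=0$, and Lemma~\ref{lem:far} if $v_0>0$. For $v_0<\infty$ the set $J$ is a small closed neighborhood of $v_0I$. For $v_0=\infty$ it is a half-line to the right of the compact set $\Res$.
\end{proof}

\subsection{Resonant times}

\begin{proof}[Proof of Proposition~\ref{pro:profiles}]
(a) The function $\psi_*$ is smooth, $\partial_j\psi_*\in H^1$, and $(-\Delta+W)\partial_j\psi_*=-(\partial_jW)\psi_*$. Integrating by parts,
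\[
\mu=-\sum_j\int(\partial_jW)\,\psi_*\,\partial_j\psi_*=\sum_j\big\langle\partial_j\psi_*,(-\Delta+W)\partial_j\psi_*\big\rangle\geq0 .
\]
If $\mu=0$, every $\partial_j\psi_*$ lies in the kernel of $-\Delta+W$, and so is a multiple of $\psi_*$. But $\partial_j\psi_*\in L^2$, whereas $\psi_*\notin L^2$ because $\psi_*-(4\pi|y|)^{-1}\in L^2$. Hence $\nabla\psi_*=0$, which is impossible.

(b) All derivatives of $\widehat W$ are bounded, so interpolation on unit balls shows that each of them is $O(e^{-c|k|/2})$. Hence $\tau\mapsto W^\tau$ extends holomorphically to the strip $|\operatorname{Im}\tau|<c/2$, with values in the Schwartz space. The operators $\G W^\tau$ are compact on $\dot H^1$, and $1+\G W^\tau$ is invertible for large real $\tau$. By the analytic Fredholm theorem $\Res$ is discrete, and being compact it is finite. The even function $g$ is real-analytic near $0$, and its positive zeros belong to $\Res$. So it vanishes to finite order at $0$.

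(c) For real $Y\in C_0^\infty$, the operator $\mathcal A_Y=-\G^{1/2}Y\G^{1/2}$ on $L^2$ is self-adjoint and Hilbert--Schmidt. The operator $-\Delta+Y$ has a nontrivial kernel in $\dot H^1$ if and only if the regularized determinant $\det_2(1-\mathcal A_Y)$ vanishes. If $Y$ is negative somewhere, the largest eigenvalue of $\mathcal A_Y$ is
\[
\nu(Y)=\max\Big\{-\int Yf^2:\ \|\nabla f\|=1\Big\}>0 .
\]
If $f$ is a maximizer, so is $|f|$, and by Harnack's inequality $f$ has no zeros. The eigenvalue is therefore simple. Outside a ball $|f|$ is positive and harmonic, so $|f|\geq c/|y|$ there, which forces $\int Yf\neq0$. Thus $Y/\nu(Y)$ is critical.

Let $W\in C_0^\infty$ be critical. By (a) and \eqref{eq:g} we have $g''(0)=2\mu>0$. By continuity there is $\tau_0>0$ such that $\partial_\tau^2g_{\widetilde W^\tau}\geq\mu$ on $[0,\tau_0]$, for all $\widetilde W$ close to $W$ in the Schwartz topology. If $\widetilde W$ is also resonant, the even function $\tau\mapsto g_{\widetilde W^\tau}$ vanishes at $0$, and therefore
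\begin{equation}\label{eq:gap}
\Res(\widetilde W)\cap(0,\tau_0]=\emptyset .
\end{equation}
Choose $\eta>0$ with $\eta\max\Res(W)<\tau_0$. Choose $y_0$ so that the supports of $W$ and $Y=\eta^{-2}W((\cdot-y_0)/\eta)$ are disjoint. Then $Y$ is critical and $\Res(Y)=\eta\Res(W)$. For $s\in[0,1]$ put
\[
Y_s=(1-s)W+sY,\qquad W_s=Y_s/\nu(Y_s),\qquad\mathfrak d(\tau,s)=\det{}_2\big(1-\mathcal A_{W_s^\tau}\big).
\]
Each $W_s$ is critical, $W_0=W$ and $W_1=Y$. The simple eigenvalue $\nu(Y_s)$ is real-analytic in $s$. So $\mathfrak d$ is real, smooth in $(\tau,s)$, and analytic in $s$.

For $\tau>\tau_0$ we have $\mathfrak d(\tau,1)\neq0$, and hence every zero of $\mathfrak d(\tau,\cdot)$ has finite order. At such a zero, $\partial_s^j\mathfrak d=0\neq\partial_s^{j+1}\mathfrak d$ for some $j\geq0$. By the implicit function theorem, the zero set of $\mathfrak d$ in $(\tau_0,\infty)\times(0,1)$ is covered by countably many smooth graphs $s=s_i(\tau)$. By Sard's theorem almost every $s$ is a regular value of all the $s_i$. For such $s$ the set $\Res(W_s)\cap(\tau_0,\infty)$ is countable. Letting $s\to0$ along these values and using \eqref{eq:gap}, we obtain the claim.
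\end{proof}

\section{Convergence of Fluctuations}
\label{sec:fluct}

We now show that an approximate solution for the particle gives an approximate solution of the microscopic dynamics. The Gross transformation commutes with $V_\eps$. For this reason neither the size of the potential nor that of $\alpha_\eps$ enters the estimate. Let $\mathscr F_0\subset\mathscr F$ be the dense subspace of vectors with finitely many phonons, all with momenta in a bounded set.

\begin{proposition}[Fluctuation estimate]\label{pro:fluct}
For every $\Theta\in\mathscr F_0$ there are constants $C$ and $\Lambda_0\geq1$, depending only on $\Theta$, $\|\lambda_0\|$ and $T$, with the following property. If $\eps\leq1$, $\Lambda\geq\Lambda_0$, and $u$ is admissible on $I=[s,t]\subset[0,T]$, then
\begin{multline}\label{eq:fluct}
\Big\|Z_\eps(t)^\dagger\big(u(t)\otimes\Theta\big)-Z_\eps(s)^\dagger\big(u(s)\otimes\Theta\big)+i\int_s^tZ_\eps(t')^\dagger\big(\rho[u](t')\otimes\Theta\big)\dd t'\Big\|\\
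\leq C\sqrt\eps\Big(\Lambda^{1/2}\sup_I\|u\|+\Lambda^{-1/2}\sup_I\|\nabla u\|+\Lambda^{-3/2}\int_I\|\rho[u]\|\dd t'\Big).
\end{multline}
\end{proposition}

\begin{proof}
Choose $\Lambda_0\geq1$ larger than all the momenta occurring in $\Theta$, and put $\Theta_t=e^{-it\Hf}\Theta$. We first work with a cutoff $K>\Lambda$. Define
\[
f_t=\eps^{-1/2}\,\mathbf 1_{|k|\leq K}\,e^{-it\varpi}\alpha_\eps,\qquad V^K=2\sqrt\eps\Re\langle\lambda_x^K,f_t\rangle,\qquad X_K(t)=D(f_0)^\dagger e^{itH_\eps^K}D(f_t).
\]
We have $D(f_t)=e^{-it\Hf}D(f_0)e^{it\Hf}$. By \eqref{eq:cutoff}, \eqref{eq:Z} and the strong continuity of Weyl operators,
\begin{equation}\label{eq:XK}
X_K(t)e^{-it\Hf}\xrightarrow[K\to\infty]{\mathrm s}Z_\eps(t)^\dagger .
\end{equation}
Moreover $V^K\to V_\eps$ uniformly in $(t,x)$, by \eqref{eq:V} and because $\widehat W\in L^1$.

The Gross transformation is the $x$-dependent Weyl operator
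\[
\UG=D(\sqrt\eps\,B_x),\qquad B_x(k)=\Big(0,\ -\frac{e^{ik\cdot x}\,\mathbf 1_{\Lambda<|k|\leq K}}{|k|\,(k^2+\kappa)}\Big).
\]
Uniformly in $K$,
\begin{equation}\label{eq:B}
\|B_x\|^2\leq\frac{C}{\Lambda^3},\qquad\big\||k|B_x\big\|^2+\kappa\|B_x\|^2+|\langle\lambda_x^K,B_x\rangle|\leq\frac C\Lambda,\qquad\|\lambda_x^\Lambda\|^2\leq C\Lambda .
\end{equation}

Let $\Psi(t)=\UG\big(u(t)\otimes\Theta_t\big)$. The vectors $\Psi(t)$ and $D(f_t)\Psi(t)$ contain only phonons with $|k|\leq K$, and on such vectors $\Hf$ is bounded by a multiple of $N$. Weyl operators preserve the domain of every power of $N$. The map $x\mapsto D(\sqrt\eps B_x)\Theta_t$ is smooth, with bounded derivatives, in each of these domains. Hence both vectors are $C^1$ in time and belong to the domain of $-\Delta+\Hf$, which justifies the computations below.

From the formula for $D(f_t)$ and from $D(f)^\dagger\varphi(\lambda)D(f)=\varphi(\lambda)+2\Re\langle\lambda,f\rangle$ we get
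\begin{equation}\label{eq:duhamel}
\frac{\mathrm d}{\mathrm dt}X_K(t)\Psi(t)=-iX_K(t)\big(i\partial_t-H_\eps^K-V^K\big)\Psi(t).
\end{equation}
Write $p=-i\nabla$. Since $\int k_j|B_x|^2\dd k=0$, we have $\UG^\dagger p_j\UG=p_j+\sqrt\eps\,\varphi(k_jB_x)$. Furthermore,
\begin{gather*}
\sum_j\big(p_j\varphi(k_jB_x)+\varphi(k_jB_x)p_j\big)=2\sum_j\big(a^\dagger(k_jB_x)p_j+p_ja(k_jB_x)\big)+\varphi(k^2B_x),\\
\UG^\dagger\Hf\UG=\Hf+\sqrt\eps\,\kappa\,\varphi(B_x)+\eps\kappa\|B_x\|^2 .
\end{gather*}
The terms linear in the field combine through $(k^2+\kappa)B_x+\lambda^K_x=\lambda^\Lambda_x$. As in \cite{Nelson,GW}, we arrive at
\[
\UG^\dagger\big(H^K_\eps+V^K\big)\UG=-\Delta+V^K+\Hf+P,
\]
where
\begin{multline*}
P=\sqrt\eps\,\varphi(\lambda^\Lambda_x)+2\sqrt\eps\sum_j\big(a^\dagger(k_jB_x)p_j+p_ja(k_jB_x)\big)\\
+\eps\sum_j\varphi(k_jB_x)^2+\eps\big(\kappa\|B_x\|^2+2\Re\langle\lambda_x^K,B_x\rangle\big).
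\end{multline*}
By the choice of $\Lambda_0$ we have $a(k_jB_x)\Theta_t=0$. For the other terms we use \eqref{eq:B} and the bound $\|a^\#(f)(N+1)^{-1/2}\|\leq\|f\|$. This gives
\begin{equation}\label{eq:P}
\|P(u\otimes\Theta_t)\|\leq C\sqrt\eps\big(\Lambda^{1/2}\|u\|+\Lambda^{-1/2}\|\nabla u\|\big).
\end{equation}
In the same way, for every $\zeta\in L^2(\R^3)$,
\begin{equation}\label{eq:UG}
\|(\UG-1)(\zeta\otimes\Theta_t)\|\leq C\sqrt\eps\,\Lambda^{-3/2}\|\zeta\| .
\end{equation}

Equation \eqref{eq:duhamel} now reads
\[
\frac{\mathrm d}{\mathrm dt}X_K\UG(u\otimes\Theta_t)=-iX_K\UG\Big(\rho[u]\otimes\Theta_t+(V_\eps-V^K)u\otimes\Theta_t-P(u\otimes\Theta_t)\Big).
\]
We integrate over $I$ and estimate the last term by \eqref{eq:P}. Using \eqref{eq:UG}, we replace $\UG$ by $1$ in the two boundary terms and in the term containing $\rho[u]$. All constants are independent of $K$. Letting $K\to\infty$, with \eqref{eq:XK} and dominated convergence, we obtain \eqref{eq:fluct}.
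\end{proof}

\subsection{Strong convergence}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:deg}, except for the statement on the threshold]
Let $\psi_0\in\mathcal D$, $\Theta\in\mathscr F_0$ and $\psi(t)=\U(t)\psi_0$. Let $u$ be admissible on an interval $I\subset[0,T]$. Apply Proposition~\ref{pro:fluct} with $\Lambda=\Lambda_0+\sup_I\|\nabla u\|$. For $s,t\in I$ we obtain
\begin{multline}\label{eq:step}
\big\|Z_\eps(t)^\dagger(\psi(t)\otimes\Theta)-Z_\eps(s)^\dagger(\psi(s)\otimes\Theta)\big\|\\
\leq C\,\E_I[u]+C\big(1+\E_I[u]\big)\Big(\eps+\eps\sup_I\|\nabla u\|\Big)^{1/2},
\end{multline}
with $C$ independent of $I$ and $u$. Since $Z_\eps(t)$ is unitary and $Z_\eps(0)=1$, for $s=0$ the left side equals $\|(Z_\eps(t)-\U(t)\otimes1)(\psi_0\otimes\Theta)\|$.

In case (i) we use Proposition~\ref{pro:point} with $I=[0,T]$. As $\eps\sigma^{-1/2}=v\sigma^{1/2}$, we get
\begin{equation}\label{eq:upper}
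\sup_{0\leq t\leq T}\big\|(Z_\eps(t)-\U(t)\otimes1)(\psi_0\otimes\Theta)\big\|\leq C\big(\sigma^{1/2}+v^2+d_\eps+v^{1/2}\sigma^{1/4}\big)\longrightarrow0 .
\end{equation}
In case (ii) we add up \eqref{eq:step} over the intervals of Proposition~\ref{pro:free}. The upper limit of the left side of \eqref{eq:upper} is then at most $C\eta$, and $\eta$ is arbitrary. The vectors $\psi_0\otimes\Theta$ span a dense subspace, so \eqref{eq:convZ} follows in both cases.

The limit $\U(t)$ is unitary, hence $Z_\eps(t)^\dagger$ converges strongly as well. Finally $e^{-itH_\eps}D_\eps=e^{-it\Hf}D_\eps Z_\eps(t)$, and $e^{-it\Hf}D_\eps$ commutes with $\B\otimes1$. Therefore
\[
\B_\eps(t)=\big\langle\Omega\big|Z_\eps(t)^\dagger(\B\otimes1)Z_\eps(t)\big|\Omega\big\rangle_{\mathscr F},
\]
which proves \eqref{eq:convB}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Corollary~\ref{cor:sharp} and of the threshold in Theorem~\ref{thm:deg}]
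Let $\mu_m\neq0$. The condition on $\sigma$ means that $\ell_\eps\to0$, and it is sufficient by case (i). Suppose that it fails, but that the stated convergence holds. Along a subsequence, $\ell_\eps\to\ell\in(0,\infty]$ and $v\to v_0\in[0,\infty]$. Since $0$ is isolated in $\Res$, we may decrease $T$ so that case (i) or (ii) applies. Let $\U$ be the corresponding limit.

For $t\in[0,T]$ the operator $\U(t)\,\U_{\beta_0}(t)^\dagger$ commutes with every $\B$, so it is a scalar. Both evolutions are free on the odd functions in $\mathcal D$, because $h=0$ in \eqref{eq:charge} for such data. The scalar is therefore $1$.

Take $\psi_0\in\mathcal D$ with $\psi_0\geq0$ and $\psi_0\neq0$, and let $q$ be its charge for $\U_{\beta_0}$. The decomposition $\psi=\phi+qG$ is unique, since $G\notin H^2$. If $\ell=\infty$, the solution is smooth and so $q=0$ on $[0,T]$. If $\ell<\infty$, subtracting the two boundary conditions gives $\ell\mu_mt^{2m}q(t)=0$, and again $q=0$. By \eqref{eq:charge} and the injectivity of $A$, we get $h=0$ on $[0,T]$. However,
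\[
h(t)=(4\pi it)^{-3/2}\int e^{i|x|^2/4t}\psi_0(x)\dd x
\]
is real-analytic on $(0,\infty)$ and nonzero for large $t$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\psi=\U_\beta\psi_0$. The quantity to be estimated is
\[
\mathfrak e_\eps=\sup_{0\leq t\leq T}\|Z_\eps(t)(\psi_0\otimes\Omega)-\psi(t)\otimes\Omega\| .
\]
Here $m=1$, so $v^2\leq C\sigma$, and the upper bound is \eqref{eq:upper}.

For the lower bound, suppose that $q\not\equiv0$ and pick a real $\theta\in C_0^\infty((0,T))$ with $\int\theta q\neq0$. Let $\zeta=\chi(\cdot/R)$ and $\xi=(-\Delta+W)\zeta$. Fix $R$ so small that
\[
c_\xi:=\int\frac{\xi(y)}{4\pi|y|}\dd y=1+\int\frac{W(y)\zeta(y)}{4\pi|y|}\dd y\neq0 .
\]
Write $f_\sigma=\sigma^{-3/2}f(\cdot/\sigma)$ and take $u(t)=\theta(t)\zeta_\sigma$. Since $\|Q_\eps(t)-W\|_\infty\leq C(\sigma+v^2)\leq C\sigma$, we have
\[
\rho[u]=-\sigma^{-2}\big(\theta\,\xi_\sigma+O_{L^2}(\sigma)\big).
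\]
Apply Proposition~\ref{pro:fluct} on $[0,T]$ with $\Theta=\Omega$ and $\Lambda=1/\sigma$. The boundary terms vanish, and the right side of \eqref{eq:fluct} is at most $Cv^{1/2}$. Multiplying by $\sigma^2$ and taking the scalar product with $\psi_0\otimes\Omega$, we find
\[
\Big|\int_0^T\theta(t)\,\big\langle\xi_\sigma\otimes\Omega,\,Z_\eps(t)(\psi_0\otimes\Omega)\big\rangle\dd t\Big|\leq C\sigma .
\]
On the other hand, $\psi(t)-q(t)/4\pi|x|$ is bounded by Lemma~\ref{lem:reg}, so
\[
\langle\xi_\sigma,\psi(t)\rangle=c_\xi\,q(t)\,\sigma^{1/2}+O(\sigma^{3/2}).
\]
Subtracting, we obtain $\|\theta\|_1\|\xi\|\,\mathfrak e_\eps\geq\big|c_\xi\int\theta q\big|\,\sigma^{1/2}-C\sigma$, which is the lower bound.
\end{proof}

\end{document}
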